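\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage{cancel}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=green!40!black, citecolor=green!40!black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\title{Spanning Bipartite Subgraphs With No Small Vertex Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomassen conjectured that every sufficiently connected graph has a spanning $k$-connected bipartite subgraph. For edge-connectivity, $2k-1$ is enough. We show that no bound of the form $(2+o(1))k$ holds for vertex-connectivity: for every $k \geq 3$ there is a $(3k-4)$-connected graph with no such subgraph. In the other direction, we use an exchange argument to show that in a $(3k-3)$-connected graph, every $k$-connected bipartite subgraph $Z$ extends to a spanning bipartite subgraph of minimum degree at least $k$ which has no cut of fewer than $k$ vertices inside $Z$. The bound $3k-3$ is exact, and the extension can be found in polynomial time.
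\end{abstract}

\section{Introduction}

In a maximum cut of a graph, every vertex keeps at least half of its edges, since otherwise it could be moved to the other side. This gives the observation of Erd\H{o}s~\cite{Erdos} that every graph of minimum degree at least $2k-1$ has a spanning bipartite subgraph of minimum degree at least $k$. Sets of vertices can be moved in the same way, and Thomassen~\cite{Thomassen89} noted that every $(2k-1)$-edge-connected graph has a spanning $k$-edge-connected bipartite subgraph. The graph $K_{2k-1}$ shows that both bounds are best possible. Thomassen conjectured in 1989 that some function of $k$ also works for vertex-connectivity.

Let $f(k,n)$ be the least integer $s$ such that every $s$-connected graph on $n$ vertices has a spanning $k$-connected bipartite subgraph, and let $f(k) = \sup_n f(k,n)$. Thomassen's conjecture says that $f(k)$ is finite. Work on the problem has concentrated on upper bounds~\cite{CHS, DelcourtFerber, GHZ, Yuster}, all of which still depend on $n$; see Figure~\ref{fig:summary}. The sharp form of the problem asks whether vertex cuts cost anything beyond the factor of two already paid for degrees and edge cuts, that is, whether $f(k) \leq 2k$. Our main result shows that they do.

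\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all integers $k \geq 3$ and $n \geq k^{Ck}$, some $(3k-4)$-connected graph on $n$ vertices has no spanning $k$-connected bipartite subgraph.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $k \geq 3$ we have $f(k) \geq 3k-3$. In particular, $f(k) > 2k$ for every $k \geq 4$.
\end{corollary}

We are not aware of any earlier example which requires connectivity greater than $2k$.

The constant $3$ also appears in an exchange argument. In his work on totally odd immersions, McFarland~\cite{McFarland} improves a bipartite subgraph by giving up a small set of edges in return for a whole bipartite piece of the graph. Our exchange is similar, but runs across a set of vertices. It gives the following theorem, in which we keep separate parameters for the degree and the size of the cuts.

\begin{theorem}\label{thm:extension}
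Let $2 \leq k \leq d$ be integers, let $G$ be a $(2d+k-3)$-connected graph, and let $Z$ be a $k$-connected bipartite subgraph of $G$ with minimum degree at least $d$. Then $G$ has a spanning bipartite subgraph $H$ containing $Z$ such that
\begin{enumerate}
    \item $H$ has minimum degree at least $d$, and
    \item $H \setminus X$ is connected for every $X \subseteq V(Z)$ with $|X| < k$.
\end{enumerate}
\end{theorem}

The term $k-3$ looks like an artifact of the exchange. We prove that it cannot be lowered at all. Theorem~\ref{thm:main} is the case $d=k$ of the next statement.

\begin{theorem}\label{thm:sharp}
There is a constant $C$ such that the following holds for all integers $d \geq 3$, $2 \leq k \leq d$ and $n \geq d^{Cd}$. There is a $(2d+k-4)$-connected graph $G$ on $n$ vertices with a clique $R$ of size at least $2d$ such that, for every spanning bipartite subgraph $H$ of $G$ with minimum degree at least $d$, there is a set $X \subseteq R$ of size $k-1$ for which $H \setminus X$ is disconnected.
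\end{theorem}

Taking $Z$ to be a complete bipartite graph on $R$ with both sides of size at least $d$, we see that $2d+k-3$ is the exact threshold in Theorem~\ref{thm:extension} for every $d \geq 3$. The case $k=3$ is already of interest. It shows that connectivity $2d-1$, which gives a spanning bipartite subgraph of minimum degree $d$, does not give one that is also $3$-connected.

We do not settle whether $f(k)$ is finite. Theorem~\ref{thm:extension} says nothing about cuts which use vertices outside $Z$, and controlling all cuts at once remains open. The proof of Theorem~\ref{thm:extension} is a local search, so it also gives an algorithm.

\begin{theorem}\label{thm:algorithm}
Given $d$, $k$, $G$ and $Z$ as in Theorem~\ref{thm:extension}, a subgraph $H$ as in that theorem can be found in $\mathcal{O}(|E(G)|^4)$ time.
\end{theorem}

\begin{figure}
    \centering
    \begin{tabular}{l|c|c|}
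        property to be kept & Lower & Upper \\
        \hline
        minimum degree $k$ & $2k-1$ & $2k-1$ \\
        \hline
        edge-connectivity $k$ & $2k-1$ & $2k-1$ \\
        \hline
        minimum degree $k$, no small cut inside $Z$ & \textcolor{red}{$3k-3$} & \textcolor{red}{$3k-3$} \\
        \hline
        vertex-connectivity $k$ & \cancel{$2k-1$} \textcolor{red}{$3k-3$} & $\mathcal{O}(k\log(n/k))$ \\
        \hline
    \end{tabular}
    \caption{How connected a graph must be to have a spanning bipartite subgraph with a given property, for $k \geq 3$ and large $n$. The entries in red are proved in this paper.}
    \label{fig:summary}
\end{figure}

\subsection{Related work}

The conjecture behind this paper is the following.

\begin{conjecture}[\cite{Thomassen89}]\label{conj:Thomassen}
For every positive integer $k$ there is an integer $s$ such that every $s$-connected graph has a spanning $k$-connected bipartite subgraph.
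\end{conjecture}

Delcourt and Ferber~\cite{DelcourtFerber} proved that $f(k,n) = \mathcal{O}(k^3 \log n)$, and Yuster~\cite{Yuster} improved this to $22k^2\log_2 n$. Two further improvements are very recent. Gutin, Hao, and Zhou~\cite{GHZ} showed that $f(k,n) = \mathcal{O}(k\log(n/k))$. Christoph, Hunter, and Sudakov~\cite[Theorem~1.6]{CHS} showed that an $s$-connected graph with $s = \omega(\log n)$ has a spanning $\Omega(s)$-connected bipartite subgraph. So the dependence on $k$ is linear when $k$ is much larger than $\log n$. Our graphs are too large to lie in this range, and we do not know whether the constant $2$ is correct there.

Bang-Jensen, Havet, Kriesell, and Yeo~\cite{BHKY} extended the result on edge-connectivity to spanning subgraphs with more than two parts. For digraphs the analogue of Conjecture~\ref{conj:Thomassen} is false. Bang-Jensen, Bessy, Havet, and Yeo~\cite{BBHY} showed that no amount of arc-connectivity forces a spanning strong bipartite subdigraph.

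The first two values of $f$ are easy to find. A spanning tree shows that $f(1)=1$, and $K_3$ shows that $f(2) \geq 3$. For the matching upper bound, let $G$ be $3$-connected. It has an even cycle, so we may take a $2$-connected bipartite subgraph $Z$ with as many vertices as possible. A vertex outside $Z$ would have three paths to $Z$, disjoint except at that vertex. Two of them would form an ear of the correct parity, so there is no such vertex. Thus $f(2) = 3$, and the bound in Corollary~\ref{cor:main} is exact when extended to $k=2$. Together with Theorem~\ref{thm:extension}, this suggests a replacement for the bound $2k$.

\begin{question}
Is $f(k) = 3k-3$ for every $k \geq 2$?
\end{question}

\subsection{Comparison to previous approaches}

The arguments of Erd\H{o}s, Thomassen, and McFarland all compare what an exchange gains with what it loses. They succeed because the loss is confined to a small set of edges. Now suppose that a part $W$ of the graph is attached to the rest of a bipartite subgraph only through a set $X$ of $k-1$ vertices. Swapping the two colors on $W$ gains many edges leaving $W$, but \emph{every} vertex of $W$ may lose $k-1$ edges to $X$. To have $d$ edges afterwards, a vertex needs about $2d$ edges which avoid $X$. This is the source of the bound $2d+k-3$. In Section~\ref{sec:growing} we decide in advance which edges can be given up, and we count them with lower priority than all others.

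One might hope to do better by repairing the vertices which lose too much. Our construction shows that the repairs can be made to cancel every edge that was gained. A vertex of degree slightly less than $3k$ behaves like a majority gate on three bundles of neighbors: if two bundles have the same color, then the vertex must take the other color. When one bundle is the set $X$, the gate computes a disjunction of the other two. We use this to build a tree whose root is forced to have the color of $X$, however the vertices of large degree in $W$ are colored.

Three ingredients of the construction are classical. That majority with a constant input computes disjunction goes back to Post~\cite{Post}. Attaching a copy of a graph to every subset of a large set, so that some copy is attached to a monochromatic set, is due to Tutte~\cite{Descartes}. Vertices whose color is forced by a monochromatic neighborhood are used in Thomassen's construction of digraphs with no even cycle~\cite{Thomassen85}. In a digraph, a vertex gains nothing from the vertices which point to it. In an undirected graph it does, so a forced vertex cannot be read many times. This is why our gadgets are trees.

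\section{Preliminaries}

All graphs are finite and simple. For $X \subseteq V(G)$, we write $G \setminus X$ for the graph obtained by deleting the vertices of $X$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and $G \setminus X$ is connected whenever $|X| < k$. Such a graph has minimum degree at least $k$.

A \emph{coloring} of $G$ is any map $\sigma : V(G) \rightarrow \{0,1\}$; it need not be proper. An edge is \emph{bichromatic} if its ends have different colors, and \emph{monochromatic} otherwise. We write $G_\sigma$ for the spanning subgraph formed by the bichromatic edges. The graph $G_\sigma$ is bipartite, and every spanning bipartite subgraph of $G$ is contained in some $G_\sigma$.

To \emph{switch} a set $U \subseteq V(G)$ is to change the color of every vertex in $U$. An edge with exactly one end in $U$ then changes from bichromatic to monochromatic or the other way around. All other edges are unaffected.

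A coloring $\sigma$ is \emph{$d$-good} if $G_\sigma$ has minimum degree at least $d$. The following lemma is the only way in which colors will be forced.

\begin{lemma}\label{lem:forced}
Let $\sigma$ be a $d$-good coloring of $G$, and let $i \in \{0,1\}$. If all but at most $d-1$ neighbors of a vertex $v$ have color $i$, then $v$ has color $1-i$.
\end{lemma}
\begin{proof}
If $v$ had color $i$, then it would be incident with at most $d-1$ bichromatic edges.
\end{proof}

\section{From one input to every input}\label{sec:gadgets}

In this section we build the trees used in the proof of Theorem~\ref{thm:sharp}. It is easy to force the color of a vertex for one particular coloring of a set $T$. We show how to combine such vertices into a tree whose root is forced for every coloring of $T$.

Throughout this section and the next, we fix integers $d \geq 3$ and $2 \leq k \leq d$, and we let
$$c = 2d+k-4.$$
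Let $X$ and $T$ be disjoint sets of vertices with $|X| = k-1$ and $|T| = 2c-1$. A \emph{gadget over $(X,T)$} is a rooted tree disjoint from $X \cup T$, together with some edges from the tree to $X \cup T$, which is built by the following rules.
\begin{enumerate}
    \item For each $Y \subseteq T$ of size $c$, the gadget $L(Y)$ is a single vertex adjacent to every vertex of $Y$.
    \item If $F$ is a gadget, then $N(F)$ consists of $c-1$ copies of $F$ and a new root which is adjacent to the root of each copy.
    \item If $F_1$ and $F_2$ are gadgets, then $J(F_1,F_2)$ consists of $d-2$ copies of $F_1$, $d-2$ copies of $F_2$, and a new root. The new root is adjacent to the root of each copy and to every vertex of $X$.
\end{enumerate}
Copies always have disjoint trees and use the same sets $X$ and $T$. We write $V(F)$ for the vertex set of the tree of $F$. Each vertex of $V(F)$ has \emph{type} $L$, $N$, or $J$, according to the rule which created it. Since $d \geq 3$, the vertices with no children are exactly those of type $L$. Since $2(d-2) \leq c-1$, every vertex has at most $c-1$ children.

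We say that a gadget $F$ is \emph{planted} in a graph $G$ if $G$ contains $F$, and the only other edge of $G$ with an end in $V(F)$ is a single edge from the root to a vertex outside $V(F)$. If $N(F)$ or $J(F_1,F_2)$ is planted in $G$, then so is each of the copies from which it is built.

An \emph{input} is a map $\tau : T \rightarrow \{0,1\}$. We say that $F$ \emph{outputs $i$ on $\tau$} if the following holds for every graph $G$ in which $F$ is planted. Every $d$-good coloring of $G$ which agrees with $\tau$ on $T$, and gives color $0$ to all of $X$, gives color $i$ to the root of $F$. Nothing is assumed here about the color of the extra neighbor of the root.

\begin{lemma}\label{lem:gates}
Let $\tau$ be an input and let $i \in \{0,1\}$.
\begin{enumerate}
    \item If $\tau$ gives color $i$ to every vertex of $Y$, then $L(Y)$ outputs $1-i$ on $\tau$.
    \item If $F$ outputs $i$ on $\tau$, then $N(F)$ outputs $1-i$ on $\tau$.
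    \item If at least one of $F_1$ and $F_2$ outputs $0$ on $\tau$, then $J(F_1,F_2)$ outputs $1$ on $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the gadget in question be planted in $G$, and let $r$ be its root. Consider a $d$-good coloring which agrees with $\tau$ on $T$ and is $0$ on $X$. In the first two cases, all neighbors of $r$ other than the extra one have color $i$. So $r$ has color $1-i$ by Lemma~\ref{lem:forced}.

In the third case we may assume that $F_1$ outputs $0$ on $\tau$. Then the vertices of $X$ and the roots of the copies of $F_1$ all have color $0$. The remaining neighbors of $r$ are the $d-2$ roots of the copies of $F_2$ and the extra neighbor. There are $d-1$ of these, so $r$ has color $1$ by Lemma~\ref{lem:forced}.
\end{proof}

The third item needs no information about one of the two gadgets. This lets us keep one gadget for each input and ignore the others.

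\begin{theorem}\label{thm:constant}
There is a gadget $F^*$ over $(X,T)$ which outputs $0$ on every input. Moreover, $|V(F^*)| \leq c^{4c}$, and every vertex of $T$ has a neighbor in $V(F^*)$.
\end{theorem}
\begin{proof}
Make a list of the gadgets $L(Y)$ and $N(L(Y))$ for all $Y \subseteq T$ of size $c$. It has $2\binom{2c-1}{c} \leq 2^{2c-1}$ entries, and we repeat entries so that it has exactly $2^{2c-1}$. Call a list of gadgets \emph{complete} if for every input, some gadget in the list outputs $0$ on it.

\begin{claim}\label{claim:complete}
This list is complete.
\end{claim}
\begin{proof}
Let $\tau$ be an input. Since $|T| = 2c-1$, there is a set $Y \subseteq T$ of size $c$ on which $\tau$ is constant. If $\tau$ is $1$ on $Y$, then $L(Y)$ outputs $0$. If $\tau$ is $0$ on $Y$, then $L(Y)$ outputs $1$, and so $N(L(Y))$ outputs $0$.
\end{proof}

Now split the list into pairs, and replace each pair $F_1,F_2$ by the single gadget $N(J(F_1,F_2))$. By Lemma~\ref{lem:gates}, this gadget outputs $0$ on every input on which $F_1$ or $F_2$ does. So the new list is again complete, and it is half as long. After $2c-1$ rounds we reach a complete list with one entry $F^*$, which therefore outputs $0$ on every input.

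Each round adds two levels to the trees. So a path in $F^*$ from the root to a leaf has at most $2 + 2(2c-1) = 4c$ vertices. As every vertex has at most $c-1$ children, $|V(F^*)| \leq c^{4c}$. Finally, $J(F_1,F_2)$ contains at least one copy of each of $F_1$ and $F_2$. Hence $F^*$ contains a copy of $L(Y)$ for every $Y$, and so every vertex of $T$ has a neighbor in $V(F^*)$.
\end{proof}

\section{Forbidding a highly connected spanning bipartite subgraph}

We now prove Theorem~\ref{thm:sharp}. We attach copies of $F^*$ to a clique by their roots. The edges at the roots make the graph highly connected, but Theorem~\ref{thm:constant} will show that they are monochromatic in one part of the graph.

The graph $G$ is constructed as follows. Start with a clique $R$ on $2(c+k-1)-1$ vertices. For every ordered pair $(X,P)$ of disjoint subsets of $R$ with $|X| = k-1$ and $|P| = c$, add
\begin{enumerate}
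    \item a new set $T$ of $2c-1$ vertices, and
    \item for each $p \in P$, a new copy $F_p$ of $F^*$ over $(X,T)$, together with an edge from the root of $F_p$ to $p$.
\end{enumerate}
Let $W(X,P)$ be the set of all vertices added for this pair. Finally, add any number of \emph{padding} vertices, each with neighborhood $R$. Every copy $F_p$ is planted in $G$.

\begin{proposition}\label{prop:connected}
The graph $G$ is $c$-connected.
\end{proposition}
\begin{proof}
We have $|R| > c$. Let $S \subseteq V(G)$ with $|S| < c$, and let $K$ be the vertex set of the component of $G \setminus S$ which contains the nonempty clique $R \setminus S$. Every padding vertex outside $S$ is in $K$. So it suffices to fix a pair $(X,P)$, with its set $T$ and its gadgets $F_p$, and to show that $W(X,P) \setminus S \subseteq K$.

The $c$ sets $V(F_p) \cup \{p\}$ for $p \in P$ are pairwise disjoint, so one of them avoids $S$. This set induces a connected subgraph, meets $R$, and contains a neighbor of every vertex of $T$. Hence $T \setminus S \subseteq K$. A vertex of type $L$ has $c$ neighbors in $T$, and at least one of them is outside $S$. So every vertex of type $L$ is in $S \cup K$.

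Suppose towards a contradiction that some vertex $v \in V(F_p)$ is in neither $S$ nor $K$. Then $v$ has type $N$ or $J$. For each child $u$ of $v$, take a path in the tree from $u$ down to a vertex of type $L$. This path meets $S$, as otherwise it joins $v$ to $K$. For the same reason, $S$ meets the path which goes from $v$ up to the root of $F_p$ and then to $p$. If $v$ has type $J$, then also $X \subseteq S$, because $v$ is adjacent to every vertex of $X$.

The paths above are pairwise disjoint, and they are disjoint from $X$ since $p \notin X$. So if $v$ has type $N$, then $|S| \geq (c-1)+1 = c$. If $v$ has type $J$, then
$$|S| \geq 2(d-2) + 1 + (k-1) = c.$$
Both cases contradict the choice of $S$.
\end{proof}

\begin{proposition}\label{prop:cut}
For every $d$-good coloring $\sigma$ of $G$, there is a set $X \subseteq R$ of size $k-1$ such that $G_\sigma \setminus X$ is disconnected.
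\end{proposition}
\begin{proof}
Some $c+k-1$ vertices of $R$ have the same color. Switching all of $V(G)$ does not change $G_\sigma$, so we may assume that this color is $0$. Split these vertices into a set $X$ of size $k-1$ and a set $P$ of size $c$, and let $W = W(X,P)$.

Every edge of $G$ with exactly one end in $W$ either has its other end in $X$, or joins the root of some $F_p$ to $p$. Whatever colors $\sigma$ gives to $T$, Theorem~\ref{thm:constant} shows that the root of every $F_p$ has color $0$. Since $p$ also has color $0$, the edges of the second kind are all monochromatic. Thus $G_\sigma \setminus X$ has no path from $W$ to $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $2d \leq |R| \leq 4c$, so there are at most $3^{4c}$ pairs $(X,P)$. Each set $W(X,P)$ has at most $2c + c^{4c+1}$ vertices. Since $c \leq 3d$, the graph without padding has at most $d^{Cd}$ vertices for some absolute constant $C$. We add padding vertices until there are $n$ vertices. The resulting graph $G$ is $(2d+k-4)$-connected by Proposition~\ref{prop:connected}.

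Let $H$ be a spanning bipartite subgraph of $G$ with minimum degree at least $d$, and let $\sigma$ be a proper $2$-coloring of $H$. Then $H$ is a spanning subgraph of $G_\sigma$, so $\sigma$ is $d$-good. For the set $X$ given by Proposition~\ref{prop:cut}, the graph $H \setminus X$ is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be given by Theorem~\ref{thm:sharp} with $d=k$. Then $G$ is $(3k-4)$-connected. A spanning $k$-connected bipartite subgraph of $G$ would have minimum degree at least $k$. It could therefore be disconnected by deleting $k-1$ vertices, a contradiction.
\end{proof}

\section{Growing a bipartite subgraph}\label{sec:growing}

In this section we prove Theorem~\ref{thm:extension}. We assign a score to each coloring, and we show that a coloring which fails the conclusion can be improved by one switch. The score is chosen so that the edges lost in the switch count for less than the edges gained.

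Let $d$, $k$, $G$ and $Z$ be as in Theorem~\ref{thm:extension}, and let $S = V(Z)$. Fix a proper $2$-coloring of $Z$. In the rest of the paper, all colorings of $G$ agree with it on $S$, so that $G_\sigma$ always contains $Z$.

A vertex outside $S$ is \emph{heavy} if it has $k$ neighbors in $S$ which all have the same color, and it is \emph{light} otherwise. An edge is \emph{cheap} if it joins a light vertex to $S$, and it is \emph{costly} otherwise.

Let $A$ be a component of $G \setminus S$. We note that at least $2k-1$ vertices of $S$ have a neighbor in $A$. If every vertex of $S$ does, then this holds because $Z$ is bipartite with minimum degree at least $d$, which gives $|S| \geq 2d \geq 2k$. Otherwise the neighbors of $A$ form a vertex cut of $G$, so there are at least $2d+k-3 \geq 2k-1$ of them. For each such component $A$, we choose $2k-1$ edges from $A$ to distinct vertices of $S$, and we call these edges \emph{marked}.

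The \emph{score} of a coloring is the triple
$$\big(\#\text{ bichromatic costly edges},\ \ \#\text{ bichromatic marked edges},\ \ \#\text{ bichromatic edges}\big).$$
Scores are compared lexicographically.

\begin{proposition}\label{prop:exchange}
For every coloring $\sigma$, at least one of the following holds.
\begin{enumerate}
    \item The score can be increased by switching a single vertex outside $S$, or by switching the vertex set of a component of $G_\sigma \setminus S$.
    \item The coloring $\sigma$ is $d$-good, and every component of $G_\sigma \setminus S$ is adjacent in $G_\sigma$ to at least $k$ vertices of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that the first outcome does not hold. We prove the two parts of the second outcome separately.

\begin{claim}
The coloring $\sigma$ is $d$-good.
\end{claim}
\begin{proof}
Each vertex of $S$ is incident with at least $d$ edges of $Z$. If $v$ is heavy, then all of its edges are costly. At least half of them are bichromatic, since otherwise switching $v$ increases the score. As $v$ has degree at least $2d+k-3 \geq 2d-1$, it has at least $d$ bichromatic edges.

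Now let $v$ be light. Let $a$ and $a'$ be the numbers of bichromatic and monochromatic edges from $v$ to $V(G) \setminus S$. Let $b$ and $b'$ be the corresponding numbers for edges from $v$ to $S$. The costly edges at $v$ are those counted by $a$ and $a'$, so $a' \leq a$. The neighbors counted by $b'$ all have the color of $v$, so $b' \leq k-1$. Suppose that $a+b \leq d-1$. Then
$$2d+k-3 \ \leq\ a+a'+b+b' \ \leq\ 2(a+b) - b + b' \ \leq\ 2d+k-3-b.$$
Equality holds throughout, and so $a'=a$, $b=0$, and $b'=k-1$.

Consider switching $v$. The first entry of the score is unchanged because $a'=a$. The second entry does not decrease because $b=0$. The third entry increases by $k-1 \geq 1$. This is a contradiction.
\end{proof}

\begin{claim}
Every component of $G_\sigma \setminus S$ is adjacent in $G_\sigma$ to at least $k$ vertices of $S$.
\end{claim}
\begin{proof}
Let $U$ be the vertex set of a component for which this fails, and let $A$ be the component of $G \setminus S$ containing $U$. The costly edges with exactly one end in $U$ are of two kinds.

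The first kind consists of the edges from $U$ to $V(A) \setminus U$. These are all monochromatic, and there is at least one of them unless $U = V(A)$. The second kind consists of the edges from a heavy vertex $v \in U$ to $S$. By the choice of $U$, at most $k-1$ of the edges from $v$ to $S$ are bichromatic. So the $k$ neighbors which make $v$ heavy have the same color as $v$. Hence $v$ has more monochromatic than bichromatic edges to $S$.

It follows that switching $U$ increases the first entry of the score, unless $U = V(A)$ and $U$ contains no heavy vertex. In that remaining case, no costly edge has exactly one end in $U$, so the switch leaves the first entry unchanged. The $2k-1$ marked edges of $A$ have distinct ends in $S$, so at most $k-1$ of them are bichromatic. After the switch at least $k$ of them are, and no other marked edge is affected. Thus the second entry increases, a contradiction.
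\end{proof}

The two claims give the second outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $\sigma$ be a coloring of maximum score, and let $H = G_\sigma$. Then $H$ contains $Z$, and the second outcome of Proposition~\ref{prop:exchange} holds. In particular, $H$ has minimum degree at least $d$.

Let $X \subseteq S$ with $|X| < k$. The graph $Z \setminus X$ is connected, and every component of $H \setminus S$ has a neighbor in $S \setminus X$. So $H \setminus X$ is connected.
\end{proof}

\section{Algorithms}

The proof above uses only the second outcome of Proposition~\ref{prop:exchange}. So we do not need a coloring of maximum score, and it is enough to apply improving switches until none is left.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $m = |E(G)|$, and note that $|V(G)| \leq m+1$. In $\mathcal{O}(m)$ time we color $Z$ properly, find the heavy vertices, and choose the marked edges. We then color the vertices outside $S$ arbitrarily.

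In each round we compute the components of $G_\sigma \setminus S$, and we evaluate every switch in the first outcome of Proposition~\ref{prop:exchange}. The effect of a switch depends only on the edges with exactly one end in the switched set. Each edge is relevant to at most two vertices and at most two components, so a round takes $\mathcal{O}(m)$ time. If some switch increases the score, then we apply it and start a new round. Otherwise we return $H = G_\sigma$, which has the required properties by the proof of Theorem~\ref{thm:extension}.

There are at most $(m+1)^3$ possible scores, and the score increases in every round but the last. So the total running time is $\mathcal{O}(m^4)$.
\end{proof}

\end{document}
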